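\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCW}{\mathrm{MCW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\nes}{\mathrm{ne}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Cylindric RSK correspondences for two-layered patterns and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobner gave a bijection between pairs of $(d,L)$-cylindric standard Young tableaux of equal shape and permutations avoiding $d\cdots1(d+1)$ and $1\cdots(L+1)$. We extend this bijection, and its Knuth-type version, to every pattern of length $d+1$ with two decreasing layers, and we prove that no other pattern works. We then combine the case of two equal layers with rigged configurations to construct a bijection between cylindric standard Young tableaux and matchings with bounded crossings and nestings. This solves a problem of Huh, Kim, Krattenthaler, and Okada. When $d$ and $L$ are both even the corresponding identity has signs, and we prove it by a sign-reversing involution.
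\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Dobner \cite{D} recently found a Robinson--Schensted correspondence for cylindric tableaux. It sends the permutations that avoid $d\cdots1(d+1)$ and $1\cdots(L+1)$ to the pairs of $(d,L)$-cylindric standard Young tableaux of equal shape. Our first result determines all the patterns that can replace $d\cdots1(d+1)$. For positive integers $a$ and $b$, define the \emph{two-layered pattern}
\[
\tau_{a,b}=a\cdots1\;(a+b)\cdots(a+1).
\]

\begin{theorem}[Two-layered cylindric RS correspondence]\label{thm:RS}
Let $n,d,L,a,b$ be positive integers with $a+b=d+1$. There is an explicit bijection between
\begin{enumerate}
\item permutations in $S_n$ avoiding $\tau_{a,b}$ and $1\cdots(L+1)$, and
\item pairs $(P,Q)$ of $(d,L)$-cylindric standard Young tableaux of size $n$ and equal shape.
\end{enumerate}
Inverting the permutation swaps $P$ and $Q$. For $b=1$ this is Dobner's bijection.

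Conversely, fix $d$, and suppose that the two sets have equal size for all $n$ and $L$ when $\tau_{a,b}$ is replaced by a pattern $\tau$. Then $\tau$ is one of $\tau_{d,1},\tau_{d-1,2},\dots,\tau_{1,d}$.
\end{theorem}

The bijection is a special case of one between matrices and pairs of semistandard tableaux (Theorem~\ref{thm:main}), which also contains the oscillating correspondence of \cite{D}.

The pattern $\tau_{a,a}$ is invariant under a half-turn, while $\tau_{d,1}$ is not for $d>1$. This extra symmetry leads to our second result. Consider a partial matching of $\{1,\dots,n\}$, and $k\geq0$ of its arcs $(i_1,j_1),\dots,(i_k,j_k)$. They form a \emph{crossing} if $i_1<\dots<i_k<j_1<\dots<j_k$, and a \emph{nesting} if $i_1<\dots<i_k<j_k<\dots<j_1$. We allow a crossing or nesting to include, in addition, one unmatched vertex lying under all of its arcs. Let $\cro$ and $\nes$ be the largest numbers of \emph{vertices} in a crossing and in a nesting.

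\begin{theorem}\label{thm:matchings}
Let $n,d,L$ be positive integers, with $d$ and $L$ not both even. There is an explicit bijection between
\begin{enumerate}
\item $(d,L)$-cylindric standard Young tableaux of size $n$, and
\item partial matchings of $\{1,\dots,n\}$ with $\cro\leq d$ and $\nes\leq L$.
\end{enumerate}
\end{theorem}

For $(d,L)=(2h+1,2w+1)$, these are the matchings with no $h+1$ mutually crossing arcs and no $w+1$ mutually nested arcs. Huh, Kim, Krattenthaler, and Okada \cite{HKKO} used determinants to prove that the two sets have equal size. The problem of finding a bijection was left open there, and was raised again by Elizalde \cite{E} and by Dobner \cite[Rem.~4.4]{D}. Bijections were known for $d\leq3$ and when one of the two bounds is absent \cite{CEM,HKKO}. When $d$ and $L$ are both even, the count on the matching side has signs. We treat that case by a sign-reversing involution (Corollary~\ref{cor:signed}). All of these results have semistandard versions.

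Some enumerative cases of Theorem~\ref{thm:RS} were known. The number of permutations in (1) was known to depend on $(a,b)$ only through $a+b$ when $L\geq n$ by Backelin, West, and Xin \cite{BWX}, when $L=2$ by Mansour and Vainshtein \cite{MV}, and when $d=L=3$ by Kremer and Shiu \cite{KS}.

Our construction grows two ordinary RSK diagrams from opposite corners of a matrix and joins them along a lattice path that depends on the matrix. The result extends to a skew growth diagram in the sense of \cite[Sec.~7]{D}, a notion that builds on work of Neyman \cite{N} and Elizalde \cite{E}. Joining two partitions into one staircase goes back to Stembridge \cite{St}, and related growth diagrams occur in \cite{PRW}. Theorem~\ref{thm:matchings} also relies on the rigged configuration bijection of Kirillov, Schilling, and Shimozono \cite{KSS}, whose properties we quote from \cite{KSS,OSS,SS}. Self-dual rigged configurations were studied in \cite{OSS}. The step we add is to complement only half of the riggings, which exchanges the two diagonal symmetries of a growth diagram.

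\subsection{Outline}

Section~\ref{sec:def} fixes notation. Section~\ref{sec:main} states the main results in terms of growth diagrams, and Section~\ref{sec:cor} deduces the bijections announced above. The two-layered correspondence is constructed in Section~\ref{sec:proof}, and the converse in Theorem~\ref{thm:RS} is proved in Section~\ref{sec:converse}. Section~\ref{sec:RC} contains the arguments with rigged configurations.

\section{Definitions}\label{sec:def}

\subsection{Fillings, chains, and patterns}

A \emph{filling} $M$ of the rectangle $R=[0,c]\times[0,r]$ places a nonnegative integer in each unit cell. Rows are numbered from the bottom. A permutation $\pi$ is identified with the filling that has a $1$ in column $i$ and row $\pi(i)$ for each $i$. For a lattice point $p=(x,y)$, put $\SW(p)=[0,x]\times[0,y]$ and $\NE(p)=[x,c]\times[y,r]$.

A \emph{NE-chain} is a sequence of distinct nonzero cells moving weakly up and weakly right. A \emph{SE-chain} moves weakly down and weakly right. The \emph{length} of either is the sum of its entries. A \emph{se-chain} moves strictly down and strictly right, and its length is its number of cells. We say that $M$ \emph{contains} $\tau_{a,b}$ if, for some $p$, there are se-chains of length $a$ in $\SW(p)$ and of length $b$ in $\NE(p)$. For permutations this is the usual notion. We say that $M$ contains $(a+1)\cdots(2a)\,1\cdots a$ if the filling $\overline M$, obtained by reversing the order of the columns, contains $\tau_{a,a}$.

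A \emph{cut} is a lattice path from $(c,0)$ to $(0,r)$ with unit steps up and left. We write an edge as $p\to q$, where $q$ is above or to the right of $p$.

\subsection{Staircases and cylindric tableaux}

A \emph{$d$-staircase} is a weakly decreasing vector $\lambda\in\Z^d$, and $|\lambda|$ is the sum of its entries. Nonnegative staircases are identified with partitions of length $\ell(\lambda)\leq d$. For two partitions or two $d$-staircases, $\lambda\prec\mu$ means $\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$.

Put $\lambda^*=(-\lambda_d,\dots,-\lambda_1)$. Let $\lambda^+$ be the partition formed by the positive entries of $\lambda$, and let $\lambda^-=(\lambda^*)^+$. The map $\lambda\mapsto(\lambda^+,\lambda^-)$ is a bijection from $d$-staircases to pairs of partitions whose lengths sum to at most $d$. An inequality $s\leq t$ holds if and only if $\max(s,0)\leq\max(t,0)$ and $\min(s,0)\leq\min(t,0)$. Hence
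\begin{equation}\label{eq:split}
\lambda\prec\mu\iff\lambda^+\prec\mu^+\text{ and }\lambda^-\succ\mu^-.
\end{equation}

A \emph{$d$-semistandard tableau} is a sequence $0=\lambda^{(0)}\prec\dots\prec\lambda^{(n)}$ of $d$-staircases. Its \emph{shape} is $\lambda^{(n)}$, and its \emph{weight} is the list of differences $|\lambda^{(i)}|-|\lambda^{(i-1)}|$. It is \emph{standard} if these all equal $1$. The \emph{width} of a step $\lambda\prec\mu$ is $\mu_1-\lambda_d$. Following \cite{D}, the largest width of a step is the \emph{minimum cylindric width} $\MCW$, and the tableau is \emph{$(d,L)$-cylindric} if $\MCW\leq L$.

We write $[X]$ for $1$ if the statement $X$ holds and $0$ otherwise.

\section{Main results}\label{sec:main}

\subsection{Growth diagrams and local rules}

Let the bottom-left, top-left, bottom-right, and top-right corners of a cell carry labels $\kappa,\mu,\nu,\rho$, respectively. Put
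\[
u_i=\max(\mu_i,\nu_i),\qquad l_i=\min(\mu_i,\nu_i),\qquad \eta=\rho_1-u_1 .
\]
We use three local rules. Each requires $\kappa\prec\mu\prec\rho$, $\kappa\prec\nu\prec\rho$, and
\begin{equation}\label{eq:rule}
\rho_i-u_i=l_{i-1}-\kappa_{i-1}\qquad(i\geq2),
\end{equation}
where $i\leq d$ in the last two rules. Let $m$ be the entry of the cell.
\begin{itemize}
\item \textbf{RSK rule:} the labels are partitions and $\eta=m$.
\item \textbf{$d$-RSK rule} \cite{D}\textbf{:} the labels are partitions of length at most $d$, $\eta=m+l_d-\kappa_d$, and $m\kappa_d=0$.
\item \textbf{Skew rule} \cite[Sec.~7]{D}\textbf{:} the labels are $d$-staircases, there is no entry, and $\eta=l_d-\kappa_d$.
\end{itemize}
Interlacing confines $\rho_i$ and $\kappa_{i-1}$ to the interval $[u_i,l_{i-1}]$, and \eqref{eq:rule} reflects this interval. So, given $\mu$ and $\nu$, the RSK rule is a bijection between the possible $(\kappa,m)$ and the possible $\rho$. The skew rule is a bijection between the possible $\kappa$ and the possible $\rho$.

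\begin{theorem}[see {\cite[Thms.~7 and 8]{K}}]\label{thm:classical}
Each filling of $R$ has a unique labelling $\alpha$ of the lattice points that is empty on the left and bottom sides and obeys the RSK rule. The numbers $|\alpha(p)|$, $\alpha(p)_1$, and $\ell(\alpha(p))$ are the sum of the entries, the length of the longest NE-chain, and the length of the longest se-chain in $\SW(p)$.

For a cut $\Gamma$, restricting $\alpha$ to $\Gamma$ is a bijection from fillings of the cells below $\Gamma$ to labellings of $\Gamma$ by partitions that are empty at both ends and satisfy $\alpha(p)\prec\alpha(q)$ on each edge $p\to q$.
\end{theorem}

A \emph{closed diagram} is a labelling $\Lambda$ of the lattice points of $R$ that obeys the skew rule and has $\Lambda(c,0)=\Lambda(0,r)=0$. Every interlacing labelling of a cut by $d$-staircases, with $0$ at both ends, extends cell by cell to a unique closed diagram \cite[Thm.~7.1]{D}. In particular, the right and top sides identify closed diagrams with pairs $(P,Q)$ of $d$-semistandard tableaux of equal shape.

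The skew rule gives $|\rho|+|\kappa|=|\mu|+|\nu|$. Hence $|\Lambda|$ increases by the same amount $r_i$ along every vertical edge in row $i$, and by the same amount $c_j$ along every horizontal edge in column $j$. We call $(\br,\bc)$ the \emph{weight} of $\Lambda$. Its two components are the weights of $P$ and $Q$. The rule also gives $\rho_1-l_d=u_1-\kappa_d$, so the largest width of an edge of a cut is the same for all cuts. We denote it by $\MCW(\Lambda)$. It equals $\max(\MCW(P),\MCW(Q))$.

Define the \emph{transpose}, \emph{half-turn}, and \emph{dual} of a closed diagram by
\[
\Lambda^t(y,x)=\Lambda(x,y),\qquad \Lambda^\circ(c-x,r-y)=\Lambda(x,y)^*,\qquad \Lambda^\dagger=(\Lambda^\circ)^t .
\]
Substitution in the skew rule shows that these are closed diagrams and that corresponding cells have the same $\eta$. Transposition swaps $P$ and $Q$. We write $M^t$, $M^\circ$, and $M^\dagger$ for the images of a filling under the same motions of the rectangle.

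\subsection{The two-layered correspondence}

\begin{theorem}[$(a,b)$-RSK correspondence]\label{thm:main}
Let $a,b\geq1$ and $d=a+b-1$. There is an explicit bijection $\Psi_{a,b}$ from fillings of $R$ that avoid $\tau_{a,b}$ to closed diagrams on $R$. If $\Lambda=\Psi_{a,b}(M)$, then the following hold.
\begin{enumerate}[(i)]
\item The row and column sums of $M$ form the weight of $\Lambda$.
\item The longest NE-chain of $M$ has length $\MCW(\Lambda)$.
\item $\Lambda(p)_a>0$ if and only if $\SW(p)$ contains a se-chain of length $a$, and $\Lambda(p)_a<0$ if and only if $\NE(p)$ contains a se-chain of length $b$.
\item $\Psi_{a,b}(M^t)=\Lambda^t$ and $\Psi_{b,a}(M^\circ)=\Lambda^\circ$.
\item If $b=1$ and $M$ vanishes on $\NE(p)$, then $\Lambda(p)$ is the label of $p$ in the $d$-RSK growth diagram of $M$ defined in \cite{D}.
\end{enumerate}
\end{theorem}

\subsection{Exchanging the diagonal symmetries}

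\begin{theorem}\label{thm:odd}
Let $d=2a-1$. There is an explicit bijection $\Xi$ from fillings of $R$ that avoid $(a+1)\cdots(2a)\,1\cdots a$ to closed diagrams on $R$. The row and column sums of $M$ form the weight of $\Xi(M)$, the longest SE-chain of $M$ has length $\MCW(\Xi(M))$, and $\Xi(M^t)=\Xi(M)^t$.
\end{theorem}

The last property is the essential one. The obvious map $M\mapsto\Psi_{a,a}(\overline M)$ turns transposition into $\dagger$ instead.

For even $d$ we need signs. A closed diagram on an $n\times n$ square is \emph{self-dual} if $\Lambda^\dagger=\Lambda$. Its \emph{sign} is $(-1)^{N+E}$, where $N=r_1+\dots+r_n$ and $E$ is the sum of $\eta$ over the $n$ cells along the antidiagonal $x+y=n$.

\begin{theorem}\label{thm:even}
Let $d$ be even. There is an explicit involution on the self-dual diagrams with row weight $\br$ that preserves $\MCW$ and reverses the sign of every diagram that it moves. Its fixed points have sign $+1$. They are in explicit $\MCW$-preserving bijection with the $d$-semistandard tableaux of weight $\br$.
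\end{theorem}

\section{Cylindric correspondences}\label{sec:cor}

Bounding both quantities in Theorem~\ref{thm:main}(ii) by $L$ gives the following.

\begin{corollary}[Two-layered cylindric RSK correspondence]
Let $a+b=d+1$. Fillings of rectangles that avoid $\tau_{a,b}$ and have no NE-chain of length greater than $L$ are in bijection with pairs $(P,Q)$ of $(d,L)$-cylindric semistandard tableaux of equal shape. The row and column sums are the weights of $P$ and $Q$, and transposition swaps $P$ and $Q$.
\end{corollary}

Taking all row and column sums equal to $1$ gives the bijection in Theorem~\ref{thm:RS}. For $b=1$ it is Dobner's, by Theorem~\ref{thm:main}(v). More generally, let $b=1$ and let $\Gamma$ be a cut. By (iii), $M$ is supported on the Young diagram below $\Gamma$ exactly when $\Lambda$ is nonnegative on $\Gamma$. By (v), reading $\Lambda$ along $\Gamma$ then gives the oscillating correspondence of \cite[Thm.~3.3]{D}.

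\begin{corollary}\label{cor:symmetric}
Let $d=2a-1$. The $(d,L)$-cylindric semistandard tableaux of weight $\br$ are in bijection with the symmetric fillings $M$ with row sums $\br$ such that
\begin{enumerate}
\item no SE-chain has length greater than $L$, and
\item there are no $i_1<\dots<i_a<j_1<\dots<j_a$ with $M_{i_kj_k}>0$ for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Restrict $\Xi$ to symmetric fillings, which correspond to pairs $(P,P)$. We must check that (2) is equivalent to avoiding $(a+1)\cdots(2a)\,1\cdots a$. Cells violating (2) form this pattern together with their mirror images. Conversely, an occurrence of the pattern consists of two strictly increasing chains of $a$ cells, one northwest and one southeast of some lattice point $(x,y)$. If $x\leq y$, the first chain violates (2). Otherwise the mirror image of the second does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
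Let $d$ be odd, and take $\br=(1^n)$ in Corollary~\ref{cor:symmetric}. The fillings are involutions, that is, partial matchings. Condition (2) says that $\cro\leq d$. The vertices of a nesting form a decreasing subsequence. Conversely, suppose a decreasing subsequence has $s$ entries above the diagonal, $f\leq1$ on it, and $t$ below it. Its larger side, with the fixed point if present, gives a nesting with $2\max(s,t)+f\geq s+t+f$ vertices. So (1) says that $\nes\leq L$.

Now let $d$ be even and $L$ odd. Cylindric conjugation is a bijection between $(d,L)$-cylindric and $(L,d)$-cylindric standard tableaux \cite[Prop.~8.7]{D}. It therefore suffices to give an involution on matchings that swaps $\cro$ and $\nes$. We use that of Chen et al.\ \cite{CDDSY}; see also \cite{K}. Matchings correspond bijectively to sequences of partitions $\emptyset=\gamma^{(0)},\dots,\gamma^{(n)}=\emptyset$ in which each step adds a box, removes a box, or pauses. The pauses occur at the unmatched vertices. Among the arcs $(i,j)$ with $i\leq t<j$, a largest crossing has $\gamma^{(t)}_1$ arcs and a largest nesting has $\ell(\gamma^{(t)})$ arcs. Thus
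\[
\cro=\max_t\big(2\gamma^{(t)}_1+[t\text{ is unmatched}]\big),\qquad
\nes=\max_t\big(2\ell(\gamma^{(t)})+[t\text{ is unmatched}]\big).
\]
Conjugating every $\gamma^{(t)}$ swaps these two numbers.
\end{proof}

The same sequences describe the signed case.

\begin{corollary}\label{cor:signed}
For $d=2h$, the involution of Theorem~\ref{thm:even} shows that the number of $(d,L)$-cylindric standard Young tableaux of size $n$ is
\[
\sum_{\gamma}\ \prod_{t:\ \gamma^{(t)}=\gamma^{(t-1)}}\Big([2\gamma^{(t)}_1<L]-[\gamma^{(t)}_h>0]\Big).
\]
The sum is over sequences $\gamma$ as above with $\ell(\gamma^{(t)})\leq h$ and $2\gamma^{(t)}_1\leq L$ for all $t$.
\end{corollary}

\begin{proof}
A closed diagram is determined by its antidiagonal cells. So it is self-dual exactly when each of these cells has $\mu=\mu^*$, $\nu=\nu^*$, and $\kappa=\rho^*$. Take $\br=(1^n)$ and put $\gamma^{(t)}=\Lambda(n-t,t)^+$. Let $\epsilon_i$ be the unit vectors, indexed modulo $d$.

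If $\mu\neq\nu$, then $\mu^+$ and $\nu^+$ differ by one box. Any such pair determines a unique cell, namely $\rho=u$ and $\kappa=l$, and it has $\eta=0$. If $\mu=\nu$, then $\rho=\mu+\epsilon_i$ and $\kappa=\mu-\epsilon_{i-1}$ for some $i$, and $\kappa=\rho^*$ means that $i\in\{1,h+1\}$. The choice $i=1$ is always possible and has $\eta=1$. The choice $i=h+1$ is possible exactly when $\mu_h>0$ and has $\eta=0$.

The largest width of an edge of the cell is $\eta+2\max(\mu_1,\nu_1)$. The number of steps that are not pauses is even, so the sign of the diagram is $-1$ to the number of pauses with $i=h+1$. Hence the terms of the expanded sum are exactly the signs of the self-dual diagrams with $\MCW\leq L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Joining two RSK diagrams}

For a filling $M$, let $\alpha$ be the labelling in Theorem~\ref{thm:classical}. Let $\beta$ be the labelling obtained by applying that theorem to $M^\circ$ and turning the result back, so that $\beta(p)$ describes $\NE(p)$. We say that $M$ and a closed diagram $\Lambda$ \emph{agree along} a cut $\Gamma$ if
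\[
\Lambda(p)^+=\alpha(p)\quad\text{and}\quad\Lambda(p)^-=\beta(p)\qquad\text{for all }p\in\Gamma.
\]
Applying Theorem~\ref{thm:classical} on each side of $\Gamma$ and using \eqref{eq:split}, we obtain two facts.
\begin{enumerate}[(A)]
\item Each closed diagram agrees along $\Gamma$ with exactly one filling.
\item A filling with $\ell(\alpha)+\ell(\beta)\leq d$ on $\Gamma$ agrees along $\Gamma$ with exactly one closed diagram.
\end{enumerate}

It remains to choose the cut. Call a lattice point $p$ \emph{positive} for $M$ if $\ell(\alpha(p))\geq a$, and \emph{negative} for $M$ if $\ell(\beta(p))\geq b$. Thus $M$ avoids $\tau_{a,b}$ exactly when no point is both. Call $p$ positive for $\Lambda$ if $\Lambda(p)_a>0$, and negative for $\Lambda$ if $\Lambda(p)_a<0$. Since $a+b=d+1$, the two notions coincide on any cut along which $M$ and $\Lambda$ agree. In both settings, positivity persists when a point moves up or right, and negativity persists when it moves down or left.

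A \emph{cell} is positive if its top-left and bottom-right corners are both positive. It is negative if they are both negative, and \emph{neutral} if it is neither positive nor negative. A cut is \emph{admissible} if it has no positive cell below it and no negative cell above it.

For a closed diagram, or for a filling that avoids $\tau_{a,b}$, no cell is both positive and negative. Admissible cuts therefore exist. They are the cuts weakly between $\Gamma_-$, which has exactly the negative cells below it, and $\Gamma_+$, which has exactly the positive cells above it.

\subsection{Lemmas}

\begin{lemma}\label{lem:flip}
Suppose two cuts differ by one cell, and $M$ and $\Lambda$ agree along one of them. If the cell is neutral, then they agree along the other.
\end{lemma}

\begin{proof}
The top-left and bottom-right corners lie on both cuts, so neutrality means the same for $M$ and $\Lambda$. Let $\kappa,\mu,\nu,\rho$ be the labels of the cell in $\Lambda$. Neutrality says that $l_a\leq0\leq u_a$.

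We claim that $\kappa^+,\mu^+,\nu^+,\rho^+$ obey the RSK rule with entry $\eta$. They interlace by \eqref{eq:split}. Since $\rho_1\geq u_1\geq0$, taking positive parts does not change $\eta$. For $2\leq i\leq a$, all four terms of \eqref{eq:rule} are at least $u_a\geq0$, so they are unchanged. For $a<i\leq d$, all four are at most $l_a\leq0$, so they become zero. The equations for $i>d$ hold because $\kappa_d\leq l_d\leq0$. This proves the claim. The same argument for $\Lambda^\circ$, with $b$ in place of $a$, shows that the negative parts obey the half-turned RSK rule with the same entry $\eta$.

Suppose that $M$ and $\Lambda$ agree along the lower cut. Then $\beta$ equals $\kappa^-,\mu^-,\nu^-$ at three corners. Under the half-turned rule, these determine both the entry and the fourth label. So the entry of $M$ is $\eta$, and $\beta=\rho^-$ at the top-right corner. The RSK rule now gives $\alpha=\rho^+$ there. For agreement along the upper cut, exchange the roles of $\alpha$ and $\beta$.
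\end{proof}

\begin{lemma}\label{lem:cuts}
Suppose $M$ and $\Lambda$ agree along a cut $\Gamma$ that is admissible for one of them. Then $M$ avoids $\tau_{a,b}$. Moreover, $M$ and $\Lambda$ have the same admissible cuts, agree along all of them, and have the same positive and negative points.
\end{lemma}

\begin{proof}
If a positive cell lies below $\Gamma$, then moving up and right we find one whose top and right edges lie on $\Gamma$. The two corners that decide its positivity are then on $\Gamma$. The same reasoning applies to negative cells above $\Gamma$. So admissibility depends only on which points \emph{of $\Gamma$} are positive or negative. Hence $\Gamma$ is admissible for both $M$ and $\Lambda$.

A point strictly below $\Gamma$ is the bottom-left corner of a cell below $\Gamma$. If the point were positive, the cell would be too. Hence no point strictly below $\Gamma$ is positive. Likewise no point strictly above $\Gamma$ is negative. No point of $\Gamma$ is both, since $M$ agrees with $\Lambda$ there. Thus $M$ avoids $\tau_{a,b}$.

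Let $\Gamma'$ be admissible for $M$. Every cell between $\Gamma$ and $\Gamma'$ is neutral for $M$, and we can pass from $\Gamma$ to $\Gamma'$ by crossing these cells one at a time. By Lemma~\ref{lem:flip}, $M$ and $\Lambda$ agree along $\Gamma'$. By the first paragraph, $\Gamma'$ is admissible for $\Lambda$. The same argument applies with $M$ and $\Lambda$ interchanged.

In particular, $M$ and $\Lambda$ have the same cuts $\Gamma_\pm$. A point weakly between them lies on an admissible cut, so it has the same status for both. A point strictly above $\Gamma_+$ is the top-right corner of a positive cell, so it is positive for both. Similarly, a point strictly below $\Gamma_-$ is negative for both.
\end{proof}

\subsection{The bijection}

Let $M$ avoid $\tau_{a,b}$, let $\Gamma$ be admissible for $M$, and let $p\in\Gamma$. If $p$ is on the left or bottom side of $R$, then $\alpha(p)=\emptyset$. Otherwise $p$ is the top-right corner of a cell that is not positive. Then $\ell(\alpha)<a$ at an adjacent corner, and interlacing gives $\ell(\alpha(p))\leq a$. Similarly $\ell(\beta(p))\leq b$. Equality cannot hold in both, so $\ell(\alpha(p))+\ell(\beta(p))\leq d$.

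By (B), we may define $\Psi_{a,b}(M)$ to be the closed diagram that agrees with $M$ along $\Gamma$. In the other direction, given $\Lambda$, choose a cut admissible for $\Lambda$ and take the filling given by (A). Lemma~\ref{lem:cuts} shows that this filling avoids $\tau_{a,b}$, that neither map depends on the choice of cut, and that the two maps are inverse to each other.

\begin{example}
Take $a=b=2$ and $\pi=3214$, which is outside the domain of Dobner's bijection for $d=3$. The positive cells form the top-right $2\times2$ square. Writing $\bar1$ for $-1$, the labels along $\Gamma_+$ are
\[
000,\quad100,\quad110,\quad11\bar1,\quad10\bar1,\quad11\bar1,\quad110,\quad100,\quad000 .
\]
Four applications of the skew rule give $P=Q=(000\prec100\prec110\prec210\prec220)$. Its minimum cylindric width is $2$, the length of a longest increasing subsequence of $\pi$.
\end{example}

\subsection{Proof of the properties}

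Property (iii) is part of Lemma~\ref{lem:cuts}. Property (iv) follows from the symmetry of the construction, since a half-turn exchanges $\alpha$ with $\beta$ and $a$ with $b$. For (i), consider a vertical edge $p\to q$ of an admissible cut. Then
\[
|\Lambda(q)|-|\Lambda(p)|=\big(|\alpha(q)|-|\alpha(p)|\big)+\big(|\beta(p)|-|\beta(q)|\big).
\]
The two terms are the sums of the entries of the row to the left and to the right of the edge. Columns are treated in the same way.

\subsubsection*{Proof of (ii)}
Let $\Gamma$ be admissible. For any edge $p\to q$, a NE-chain in $\SW(q)$ followed by one in $\NE(p)$ is a NE-chain. Every NE-chain arises in this way from an edge of $\Gamma$. To see this, extend the chain to a monotone path of adjacent cells that enters $R$ at the bottom and leaves at the top, and take the edge where it crosses $\Gamma$. So the longest NE-chain has length $\max g(p,q)$, taken over the edges of $\Gamma$, where
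\[
g(p,q)=\alpha(q)_1+\beta(p)_1=\max(\Lambda(q)_1,0)+\max(-\Lambda(p)_d,0).
\]
Since $g(p,q)$ is at least the width $\Lambda(q)_1-\Lambda(p)_d$, it suffices to prove that $g(p,q)\leq\MCW(\Lambda)$.

If $\Lambda(q)_1\geq0\geq\Lambda(p)_d$, then $g(p,q)$ equals the width. Suppose that $\Lambda(p)_d>0$. Then $g(p,q)=\Lambda(q)_1>0$, so $\SW(q)$ contains a cell. Hence $q$ is weakly southwest of the top-right corner $q'$ of a cell whose top and right edges are on $\Gamma$. That cell is not positive, so one of those two edges $p'\to q'$ has $\Lambda(p')_d\leq\Lambda(p')_a\leq0$. Its width is at least $\Lambda(q')_1\geq g(p,q)$. The remaining case $\Lambda(q)_1<0$ follows by a half-turn.

\subsubsection*{Proof of (v)}
Let $(a,b)=(d,1)$. Label the points weakly below $\Gamma_+$ by $\alpha$, and those weakly above it by $\Lambda^+$. We show that this labelling obeys the $d$-RSK rule. A cell below $\Gamma_+$ has $l_d=\kappa_d=0$, so the RSK rule implies the $d$-RSK rule there.

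Consider a cell above $\Gamma_+$, with entry $m$, bottom-left corner $p$, and labels $\kappa,\mu,\nu,\rho$ in $\Lambda$. It is positive, so the only coordinate that can be negative is $\kappa_d$. Its other three corners are not negative, so $\beta$ is empty there and $\beta(p)=(m)$. If $m=0$, then $p$ is not negative and $\kappa_d\geq0$. If $m>0$, then $p$ is negative, so it lies on $\Gamma_+$ and $\kappa_d=-m$. In both cases the skew rule for $\kappa$ is the $d$-RSK rule for $\kappa^+$ and $m$.

Our labelling is therefore the $d$-RSK growth diagram of $M$. If $M$ vanishes on $\NE(p)$, then $p$ is not negative. So $p$ is weakly above $\Gamma_-$, and its label is $\Lambda(p)^+=\Lambda(p)$. \qed

\section{Proof of the converse in Theorem \ref{thm:RS}}\label{sec:converse}

By the hypothesis and the first part of the theorem, the length of the longest increasing subsequence has the same distribution on the permutations in $S_n$ that \emph{contain} $\tau$ as on those that contain $\tau_{d,1}$. Taking the least $n$ for which these sets are nonempty, we see that $\tau$ has length $d+1$ and that its longest increasing subsequence has length $2$. This settles $d=1$, so let $j=d-1\geq1$. Let $f_\tau(n)$ count the permutations in $S_n$ that contain $\tau$ and whose longest increasing subsequence has length $n-j$. We will compare the growth of $f_\tau$ and $f_{\tau_{d,1}}$.

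Call a point $(x,\tau(x))$ \emph{low} if it begins an increasing pair, and \emph{high} if it ends one. Since $\tau$ avoids $123$, the low points form a decreasing sequence, and so do the high points. Define subsets of $\{0,\dots,j\}^2$ by
\[
U=\{p-(1,1):p\text{ is low}\},\qquad V=\{q-(2,2):q\text{ is high}\}.
\]
In this section, a \emph{route} is a lattice path from $(0,0)$ to $(j,j)$ with unit steps up and right. A route meets each of $U$ and $V$ at most once. Let $K$ be the number of routes that meet both, and meet $U$ no later than $V$.

\emph{An upper bound.} Let $\pi$ be counted by $f_\tau(n)$. Choose an increasing subsequence $S$ of length $n-j$ and an occurrence of $\tau$. The occurrence has $j+2$ entries, and at most two are in $S$. So it consists of all $j$ entries outside $S$ and two entries of $S$, which play the roles of a low point $p$ and a high point $q$.

Assign to each entry of $S$ its \emph{position} $(x,y)$, where $x$ counts the outside entries to its left and $y$ counts those below it. All the positions lie on some route. The two special entries have positions $p-(1,1)$ and $q-(2,2)$. So the route is counted by $K$, and it determines $p$ and $q$, and hence the pattern of the outside entries. That pattern and the numbers of entries of $S$ at the $2j+1$ points of the route determine $\pi$. Therefore
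\[
f_\tau(n)\leq K\binom{n+j}{2j}.
\]

\emph{A lower bound.} Take $j$ outside entries in decreasing order. Choose any route, and insert an increasing sequence $S$ of length $n-j$ along it, with more than $j$ entries at each point. The route meets the line $x+y=j$, and an entry of $S$ there extends the outside entries to a decreasing sequence of length $d$. The last entry of $S$ then completes an occurrence of $\tau_{d,1}$.

The route crosses the column and the row of a given outside entry at different steps. At a point between these steps, all the entries of $S$ form inversions with that entry. So an increasing subsequence using an outside entry has length less than $n-j$. Hence $S$ is the unique longest increasing subsequence, and different choices give different permutations. As $n\to\infty$,
\[
f_{\tau_{d,1}}(n)\geq(1+o(1))\binom{2j}{j}\frac{n^{2j}}{(2j)!}.
\]

\emph{Conclusion.} Since $f_\tau=f_{\tau_{d,1}}$, all $\binom{2j}{j}$ routes are counted by $K$. Comparing two routes that differ around one unit square shows that $(x+1,y)\in U$ if and only if $(x,y+1)\in U$. So $U$ consists of all the points of $\{0,\dots,j\}^2$ on some line $x+y=s$. Likewise $V$ consists of all those on some line $x+y=t$, and $s\leq t$.

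If $s\leq j$, then $\tau$ begins with $(s+1)\cdots1$. Otherwise $t>j$, and $\tau$ ends with its $2j-t+1$ largest values in decreasing order. In either case some entries remain, and they decrease because $\tau$ avoids $123$. So $\tau$ is two-layered. \qed

\section{Proofs of Theorems \ref{thm:odd} and \ref{thm:even}}\label{sec:RC}

If $d=1$, there is exactly one closed diagram of each weight $(\br,\bc)$ with $\sum r_i=\sum c_j$, and its $\MCW$ is the largest $r_i$ or $c_j$. Theorem~\ref{thm:odd} then follows by applying Theorem~\ref{thm:main} to $\overline M$. From now on, $d\geq2$.

\subsection{Closed diagrams as crystal elements}

Indices in this subsection are taken modulo $d$. We use the Kirillov--Reshetikhin crystals $B_s=B^{1,s}$ and $B_s^\vee=B^{d-1,s}$ of type $A^{(1)}_{d-1}$. Each consists of the vectors in $\Z_{\geq0}^d$ with sum $s$.
\begin{itemize}
\item An element $x\in B_s$ has weight $x$, with $\varepsilon_i(x)=x_{i+1}$ and $\varphi_i(x)=x_i$. The operator $e_i$ moves a unit from coordinate $i+1$ to coordinate $i$.
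\item An element $y\in B_s^\vee$ has weight $-y$, with $\varepsilon_i(y)=y_i$ and $\varphi_i(y)=y_{i+1}$. The operator $e_i$ moves a unit from coordinate $i$ to coordinate $i+1$.
\end{itemize}
On $w_1\otimes w_2$, the operator $e_i$ acts on $w_1$ if $\varphi_i(w_1)\geq\varepsilon_i(w_2)$, and on $w_2$ otherwise. This is Kashiwara's convention; \cite{OSS,SS} write the factors in the opposite order.

Read a closed diagram along a cut as $0=\lambda^{(0)},\dots,\lambda^{(k)}=0$. Record an up step by $\lambda^{(t)}-\lambda^{(t-1)}\in B_{r_i}$ and a left step by $\lambda^{(t-1)}-\lambda^{(t)}\in B^\vee_{c_j}$. This gives an element $w=w_1\otimes\dots\otimes w_k$ of weight zero, in which factors of size zero may be ignored. The tensor product rule gives
\[
\varepsilon_i(w)=\max_t\big(\varepsilon_i(w_t)-\lambda^{(t-1)}_i+\lambda^{(t-1)}_{i+1}\big).
\]
So the interlacing conditions say exactly that $\varepsilon_1(w)=\dots=\varepsilon_{d-1}(w)=0$, that is, $w$ is \emph{highest weight}. The same formula gives $\varepsilon_0(w)=\MCW(\Lambda)$.

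The \emph{combinatorial $R$-matrix} is the unique crystal isomorphism that swaps two tensor factors. The \emph{local energy} $H$ is defined, up to a choice of sign convention, as follows. It vanishes on the tensor product of the two highest weight vectors. It is unchanged by every $e_i$, except that $e_0$ lowers it by $1$ when acting on the first factor both before and after the swap, and raises it by $1$ when acting on the second factor both times. An $R$-matrix formula of the following kind appears in \cite{KOY}. We verify it in our conventions.

\begin{lemma}\label{lem:R}
Moving a cut across a cell applies the combinatorial $R$-matrix to the two factors involved. Their local energy is $\eta$.
\end{lemma}

\begin{proof}
The upper cut has factors $x\otimes y$, where $x=\rho-\nu$ and $y=\rho-\mu$. The lower cut has factors $y'\otimes x'$, where $y'=\nu-\kappa$ and $x'=\mu-\kappa$. Encode the first pair by $z=x-y$ and the numbers $g_i=\min(x_i,y_i)$. Encode the second by $z'$ and $g'_i$ in the same way. The skew rule is the bijection given by $z'=z$ and $g'_i=g_{i+1}$.

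On $x\otimes y$, the operator $e_i$ acts on the first factor exactly when $z_i\geq0$. It raises $z_i$ by $1$, lowers $z_{i+1}$ by $1$, adds $[z_{i+1}>0]-[z_i\geq0]$ to $g_{i+1}$, and changes nothing else. On $y'\otimes x'$, it acts on the first factor exactly when $z_{i+1}\leq0$. It changes $z'$ in the same way, adds the same amount to $g'_i$, and changes nothing else. On each side, $e_i$ is undefined exactly when the altered minimum would be negative. So the bijection commutes with every $e_i$. The same formulas show that $g_1=\eta$ has the defining properties of $H$.
\end{proof}

\subsection{Rigged configurations}

Let $\br$ and $\bc$ both have sum $N$. Let $\xi^{(0)}$ and $\xi^{(d)}$ be the partitions obtained by sorting $\br$ and $\bc$. For a partition $\xi$, put $|\xi|_s=\sum_i\min(s,\xi_i)$. A \emph{configuration} is a list $\xi^{(1)},\dots,\xi^{(d-1)}$ of partitions of $N$ such that
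\[
v^{(k)}_s:=|\xi^{(k-1)}|_s-2|\xi^{(k)}|_s+|\xi^{(k+1)}|_s\geq0\qquad(0<k<d,\ s\geq1).
\]
Let $m^{(k)}_s$ be the multiplicity of $s$ in $\xi^{(k)}$. A \emph{rigged configuration} consists of a configuration and, for each such $k$ and $s$, a partition $J^{(k)}_s$ inside an $m^{(k)}_s\times v^{(k)}_s$ box, called a \emph{rigging}. The set $\RC(\br,\bc)$ of rigged configurations does not depend on the order of the entries of $\br$ or of $\bc$.

Let $\theta$ replace every rigging by its complement in its box. Let $\phi:\RC(\br,\bc)\to\RC(\bc,\br)$ replace the index $k$ by $d-k$. With $\langle\xi,\zeta\rangle=\sum_{i,j}\min(\xi_i,\zeta_j)$, the \emph{cocharge} is
\[
\mathrm{cc}=\sum_{k=1}^{d-1}\langle\xi^{(k)},\xi^{(k)}\rangle-\sum_{k=1}^{d-2}\langle\xi^{(k)},\xi^{(k+1)}\rangle+\sum_{k,s}|J^{(k)}_s| .
\]
The \emph{energy} $D(w)$ is found by moving each factor of $w$, separately, to the first position by $R$-matrices, and adding all the local energies encountered. The next theorem collects the weight zero cases of the published results that we use.

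\begin{theorem}[\cite{KSS,OSS,SS}]\label{thm:KSS}
For each tensor product of the $B_{r_i}$ and $B^\vee_{c_j}$, taken in any order, there is an explicit bijection $\Phi$ from its highest weight elements of weight zero to $\RC(\br,\bc)$. These bijections have the following properties.
\begin{enumerate}[(a)]
\item $\Phi(w)$ is unchanged when an $R$-matrix is applied to $w$ \cite[Lem.~8.5]{KSS}.
\item $\varepsilon_0(w)\leq L$ if and only if all parts of $\xi^{(0)},\dots,\xi^{(d)}$ are at most $L$ \cite[Thm.~8.2]{SS}.
\item Reversing the order of the factors, and the coordinates of each factor, corresponds to $\theta$ (the evacuation theorem, \cite[Thm.~5.6]{KSS}).
\item Reversing the coordinates of each factor, and interchanging $B_s$ with $B_s^\vee$, corresponds to $\phi$ (the duality theorem, \cite[Thm.~5.7]{OSS}).
\item $D(w)=\pm\mathrm{cc}(\Phi(w))$, with the sign fixed by the convention for $H$ (\cite{KSS}; see \cite[Thm.~4.6]{S}).
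\end{enumerate}
\end{theorem}

Several of these results are stated in their sources for Littlewood--Richardson tableaux; the translation to crystals is given in \cite{OSS,S}. Two simplifications occur in weight zero. In (b), the additional condition on riggings in \cite{SS} is vacuous. The assumption $r_i,c_j\leq L$ made there follows from $\varepsilon_0(w)\leq L$, since the size of a step is at most its width. In (c), the reversed element is already highest weight, because $w$ forms a one-element component under $e_1,\dots,e_{d-1}$.

By (a) and Lemma~\ref{lem:R}, we may write $\Phi(\Lambda)$ without specifying a cut. For each weight, we obtain a bijection $\Phi_{\br,\bc}$ from the closed diagrams of weight $(\br,\bc)$ to $\RC(\br,\bc)$. By (b), $\MCW(\Lambda)$ is the largest part of $\xi^{(0)},\dots,\xi^{(d)}$. In particular, \emph{it does not depend on the riggings}.

If $\Lambda$ reads $\lambda^{(0)},\dots,\lambda^{(k)}$ along a cut, then along the corresponding cuts $\Lambda^\circ$ reads $\lambda^{(k)*},\dots,\lambda^{(0)*}$ and $\Lambda^\dagger$ reads $\lambda^{(0)*},\dots,\lambda^{(k)*}$. These are the operations in (c) and (d). Since $\Lambda^t=(\Lambda^\circ)^\dagger$, we obtain
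\begin{equation}\label{eq:sym}
\Phi(\Lambda^\dagger)=\phi\,\Phi(\Lambda),\qquad\Phi(\Lambda^t)=\phi\theta\,\Phi(\Lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thm:odd}}

Let $d=2a-1$. Let $\theta_+$ complement only the riggings with $k\geq a$, and let $\theta_-$ complement only those with $k<a$. The map $k\mapsto d-k$ exchanges these two ranges, so
\begin{equation}\label{eq:half}
\theta_+\phi=\phi\theta_-=\phi\theta\theta_+ .
\end{equation}
For a filling $M$ that avoids $(a+1)\cdots(2a)\,1\cdots a$ and has row sums $\br$ and column sums $\bc$, define
\[
\Xi(M)=\Phi_{\br,\bc}^{-1}\,\theta_+\,\Phi(\Lambda),\qquad\text{where }\Lambda=\Psi_{a,a}(\overline M).
\]
The column weight of $\Lambda$ is the reverse of $\bc$, which gives the same set of rigged configurations. So $\Xi$ is a bijection onto the closed diagrams of weight $(\br,\bc)$.

Since $\theta_+$ changes only riggings, $\MCW(\Xi(M))=\MCW(\Lambda)$. By Theorem~\ref{thm:main}(ii), this is the length of the longest NE-chain of $\overline M$, that is, of the longest SE-chain of $M$. Finally, $\overline{M^t}=(\overline M)^\dagger$, so $\Psi_{a,a}(\overline{M^t})=\Lambda^\dagger$ by Theorem~\ref{thm:main}(iv). By \eqref{eq:sym} and \eqref{eq:half},
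\[
\Phi(\Xi(M^t))=\theta_+\phi\,\Phi(\Lambda)=\phi\theta\theta_+\Phi(\Lambda)=\Phi(\Xi(M)^t).
\]
Both $\Xi(M^t)$ and $\Xi(M)^t$ have weight $(\bc,\br)$, so they are equal. \qed

\subsection{Proof of Theorem \ref{thm:even}}

Let $d=2h$. By \eqref{eq:sym}, the self-dual diagrams with row weight $\br$ correspond to the fixed points of $\phi$ in $\RC(\br,\br)$. The tableaux $P$ of weight $\br$, viewed as pairs $(P,P)$, correspond to the fixed points of $\phi\theta$. In both cases $\xi^{(k)}=\xi^{(d-k)}$, and the riggings with $k<h$ are arbitrary and determine those with $k>h$. The middle riggings $J_s^{(h)}$ are arbitrary in the first case and self-complementary in the second. The symmetry of the configuration makes every $v_s^{(h)}$ even.

\begin{lemma}\label{lem:sign}
The sign of a self-dual diagram is $(-1)^{\sum_s|J^{(h)}_s|}$.
\end{lemma}

\begin{proof}
Let $w$ be read along the right and top sides. Let $w'$ and $w''$ be read along the right side and the bottom side, each starting at the bottom-right corner. Then $w''$ is the result of moving the factors on the top side past $w'$ by $R$-matrices, one for each cell. The formula for the energy of a tensor product \cite[Sec.~2]{OSS} says that $D(w)$ is the sum of $D(w')$, $D(w'')$, and the local energies of these swaps. By Lemma~\ref{lem:R},
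\[
D(w)=D(w')+D(w'')+\sum_{\text{cells}}\eta .
\]
By self-duality, $w''$ is obtained from $w'$ by the operation in Theorem~\ref{thm:KSS}(d). That operation turns $e_i$ into $e_{-i}$. It therefore commutes with $R$-matrices and preserves local energies, so $D(w')=D(w'')$. The cells off the antidiagonal come in mirror pairs with equal $\eta$. Hence $D(w)\equiv E\pmod2$.

In the cocharge, the symmetry $k\mapsto d-k$ pairs off all terms except $\langle\xi^{(h)},\xi^{(h)}\rangle$ and the sizes of the middle riggings. Also $\langle\xi^{(h)},\xi^{(h)}\rangle\equiv|\xi^{(h)}|=N\pmod 2$. Theorem~\ref{thm:KSS}(e) now gives $E\equiv N+\sum_s|J_s^{(h)}|\pmod2$.
\end{proof}

We finish with the standard cancellation for a Gaussian binomial coefficient at $q=-1$. Encode a partition in an $m\times v$ box by its boundary word, with $m$ ones and $v$ zeros. Its size is the number of pairs in which a one precedes a zero, and complementation reverses the word. Divide the word of each middle rigging into consecutive pairs of letters from the left, possibly with one letter left over. If some pair has unequal letters, swap the first such pair in the first rigging $J_s^{(h)}$ that has one. Otherwise do nothing. This defines an involution that preserves the configuration. By Lemma~\ref{lem:sign}, it reverses the sign whenever it acts.

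Since $v$ is even, each word of a fixed point has the form $c_1c_1\cdots c_kc_k$ or $c_1c_1\cdots c_kc_k1$. Its zeros occur in adjacent pairs, so its size is even, and the fixed point has sign $+1$. Replace these words by $c_1\cdots c_kc_k\cdots c_1$ and $c_1\cdots c_k1c_k\cdots c_1$, respectively. This is a bijection onto the palindromes with $m$ ones and $v$ zeros, which encode the self-complementary riggings. Keeping the configuration and the riggings with $k<h$, we obtain a bijection from the fixed points of the involution to the fixed points of $\phi\theta$. It preserves $\MCW$ because it preserves the configuration. \qed

\end{document}
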